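# Large deviations for random projections of $\ell^p$ balls, by removing the radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert, Kim and Ramanan proved annealed and quenched large deviation principles (LDPs) for one-dimensional projections of $\ell^p$ balls, and a variational formula connecting the two. We give short proofs of these results that invoke no large deviation theorem. Multiplying a projection by an independent radius turns it into a sum of independent variables, and a one-dimensional Chernoff argument removes the radius again. The variational formula follows from a single entropy identity. That identity also gives the minimizer, and shows that for $p>2$ the annealed rate function lies strictly below the quenched one on $0<|w|<1$, as those authors conjectured.

*MSC:* 60F10, 52A23. *Keywords:* large deviations, random projections, $\ell^p$ balls, variational formula.

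## 1. Introduction

Take a uniform point of the $\ell^p$ ball in $\mathbb R^n$ and project it onto a line. For most lines the result is nearly Gaussian, whatever the value of $p$. Gantert, Kim and Ramanan [7] showed that its large deviations do depend on $p$. This holds both when the direction is averaged out (the *annealed* case) and when it is fixed (the *quenched* case). At speed $n$, their proofs write the projection as a nonlinear function of several empirical means, prove an LDP in $\mathbb R^2$ or $\mathbb R^3$, and contract. We ask the following question.

> *Can these LDPs be read off from one scalar moment generating function?*

They can. If $W_n$ is the normalized projection, there is an independent radius $R_n$ such that $R_nW_n$ is exactly a mean of independent variables. Averaging over $R_n$ replaces the test function $e^{nsw}$ in Chernoff's bound by $\mathbb E e^{nswR_n}$. Proposition 3.3 shows that the resulting bound is sharp, and both LDPs at speed $n$ are special cases of it.

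We prove all six theorems listed as the main results of [7], whose arXiv numbering we use:

- **Theorems 2.1 and 2.2:** the annealed LDPs [7, Theorems 2.2, 2.3].
- **Theorems 2.3 and 2.4:** the quenched LDPs [7, Theorems 2.5, 2.6].
- **Theorem 2.5:** the variational formula [7, Theorem 2.7], together with the $\ell^p$ part of [7, Conjecture 9.5].
- **Theorem 2.6:** the atypicality of the diagonal direction [7, Theorem 2.9].

We do not treat the general product measures of [7, Sect. 8].

Sect. 2 states the results, Sect. 3 contains the common argument, and Sects. 4–7 derive the theorems from it.

### 1.1. Relation to prior work

The LDPs at speed $n$ are proved in [7] with the Cramér and Gärtner–Ellis theorems, the contraction principle, a Glivenko–Cantelli theorem in Wasserstein distance, and a separate passage from sphere to ball. The annealed LDP for $p<2$ uses an LDP for stretched exponential sums. The variational formula uses a Sanov theorem on the sphere, sub-independence of coordinates, Varadhan's lemma and a minimax theorem. None of these tools is needed below.

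Later work extends the results with related tools. In [2, 8], annealed LDPs are derived from an LDP for the Euclidean norm. In [9, 11], quenched LDPs are obtained for multidimensional projections, and [9] derives the variational formula from an LDP for empirical measures. Liao and Ramanan [10], starting from the LDP of [7], showed that the quenched rate function is convex and equals $\Psi_{\mu_2}^*(w,1)$ in the notation below. Lemma 3.5 recovers this.

Several of our ingredients have precedents.

- Lemma 3.1 is a form of the representation in [3, 14, 15]. Dividing out the radius is a standard way to compute moments, as in [3].
- Proposition 3.3 is the tilting argument behind the Gärtner–Ellis theorem [6], run with a different kernel. Nonlinear kernels are studied abstractly in [1], and LDPs are transferred from a sum to an independent summand in [12].
- The truncation in Sect. 4.2 is in the spirit of [13], and the two estimates in Sect. 5.2 are essentially those of [7].
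- Sect. 6 uses the usual entropy identity for exponential families; see [5].
- The convexity property behind Lemma 7.1 is due to Barthe and Koldobsky [4]. We include a short proof.

### 1.2. Setup and notation

Fix $p\in[1,\infty)$. Define $r$ by $1/r=1/p+1/2$, and let $q=p/(p-1)$ when $p>1$. Let $X^{(n)}$ be uniform on $\Omega_n=\{x\in\mathbb R^n:\|x\|_p^p\le n\}$, and let $\Theta^{(n)}$ be independent and uniform on $\mathbb S^{n-1}$. For $\theta=(\theta^{(n)})_n\in\mathbb S=\prod_n\mathbb S^{n-1}$, put
$$W^{(n)}=n^{-1/2}\langle X^{(n)},\Theta^{(n)}\rangle,\qquad W^{(n)}_\theta=n^{-1/2}\langle X^{(n)},\theta^{(n)}\rangle .$$
These are the variables $W^{(n,p)}$ and $W_\theta^{(n,p)}$ of [7]. Their laws are symmetric.

We use the definition of an LDP in [6], with speed $n$ unless stated otherwise. We write $f^*$ for the Legendre transform, $H(\cdot|\cdot)$ for relative entropy, and $m_k(\nu)=\int|u|^k\,\nu(du)$.

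Let $\mu_p$ be the probability measure with density proportional to $e^{-|y|^p/p}$. Let $Y,Y_1,Y_2,\ldots\sim\mu_p$ and $Z,Z_1,Z_2,\ldots\sim\mu_2$ be independent, and write $Y^{(n)}=(Y_1,\dots,Y_n)$ and $Z^{(n)}=(Z_1,\dots,Z_n)$. Define the even functions
$$h(s)=\log\mathbb Ee^{sY},\qquad \psi_\nu(s)=\int h(su)\,\nu(du),\qquad \phi(s)=\log\mathbb Ee^{sYZ}=\log \mathbb Ee^{s^2Y^2/2}.$$
For $p>1$, the function $h$ is smooth and convex. Young's inequality $sy\le |y|^p/(2p)+C|s|^q$ gives
$$0\le h(s)\le C(1+|s|^q).\tag{1.1}$$
For $p>2$, the function $\phi$ is finite and smooth on $\mathbb R$. For $p=2$ it equals $-\frac12\log(1-s^2)$ on $(-1,1)$ and is infinite elsewhere.

Finally, for $k\ge1$, $\alpha>0$ and $x\geq 0$, let
$$c_k(\alpha)=\frac{\alpha^k-1}{k}-\log\alpha,\qquad K_k(x)=\sup_{\alpha>0}\{x\alpha-c_k(\alpha)\}.$$
The function $c_k$ is nonnegative and vanishes only at $1$. For $k>1$, its derivative is an increasing bijection from $(0,\infty)$ to $\mathbb R$. Hence $K_k$ is differentiable, with $K_k'=(c_k')^{-1}$ and $K_k'(0)=1$.

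## 2. Main results

### 2.1. Annealed LDP

As in [7], for $p\ge2$ let
$$\Phi(t_0,t_1,t_2)=\log\mathbb Ee^{t_0Z^2+t_1ZY+t_2|Y|^p},\qquad \mathbb I^{\sf an}(w)=\inf_{\substack{\tau_0,\tau_2>0\\ \tau_0^{-1/2}\tau_1\tau_2^{-1/p}=w}}\Phi^*(\tau_0,\tau_1,\tau_2).$$

**Theorem 2.1** (Annealed LDP, $p\ge2$). *The sequence $(W^{(n)})$ satisfies an LDP with the convex, symmetric, good rate function $\mathbb I^{\sf an}$.*

**Theorem 2.2** (Annealed LDP, $1\le p<2$). *The sequence $(W^{(n)})$ satisfies an LDP with speed $n^r$ and good rate function $|w|^r/r$.*

### 2.2. Quenched LDP

For $p>1$ and a probability measure $\nu$ with $m_q(\nu)<\infty$, let
$$\Lambda(t_1,t_2)=\log\mathbb Ee^{t_1Y+t_2|Y|^p},\qquad \Psi_\nu(t_1,t_2)=\int\Lambda(t_1u,t_2)\,\nu(du),$$
$$\mathbb I^{\sf qu}_\nu(w)=\inf_{\substack{\tau_2>0\\ \tau_1\tau_2^{-1/p}=w}}\Psi_\nu^*(\tau_1,\tau_2).$$
Let $\sigma$ be any probability measure on $\mathbb S$ whose marginal on each sphere is uniform.

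**Theorem 2.3** (Quenched LDP, $p>1$). *For $\sigma$-a.e. $\theta$, the sequence $(W_\theta^{(n)})$ satisfies an LDP with the convex, symmetric, good rate function $\mathbb I^{\sf qu}_{\mu_2}$.*

**Theorem 2.4** (Quenched LDP, $p=1$). *Suppose that $\sqrt{n/\log n}\,\max_i|\theta_i^{(n)}|\to c\in(0,\infty)$. Then $(W_\theta^{(n)})$ satisfies an LDP with speed $n/\sqrt{\log n}$ and good rate function $|w|/c$.*

In the arXiv version of [7] this maximum is printed without absolute values. They are needed, because changing the sign of a coordinate of $\theta^{(n)}$ leaves the law of $W^{(n)}_\theta$ unchanged.

### 2.3. Relationship between the annealed and quenched LDPs

For $m_2(\nu)\le1$, let $\mathbb H(\nu)=H(\nu|\mu_2)+\frac12(1-m_2(\nu))$.

**Theorem 2.5** (Variational formula). *Let $p\ge2$. For all $w\in\mathbb R$,*
$$\mathbb I^{\sf an}(w)=\inf_{\nu:\,m_2(\nu)\le1}\big\{\mathbb I^{\sf qu}_\nu(w)+\mathbb H(\nu)\big\}.$$
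*In particular, $\mathbb I^{\sf an}\le\mathbb I^{\sf qu}_{\mu_2}$. Both sides of the formula are infinite for $|w|\ge1$. For $|w|<1$ they are finite and the minimizer is unique. If $p>2$ and $0<|w|<1$, the minimizer is not $\mu_2$, so that $\mathbb I^{\sf an}(w)<\mathbb I^{\sf qu}_{\mu_2}(w)$.*

### 2.4. Atypical directions of projection

Let $\iota^{(n)}=n^{-1/2}(1,\dots,1)$ and $\mathbb I^{\sf cr}=\mathbb I^{\sf qu}_{\delta_1}$. Since $\Psi_{\delta_1}=\Lambda$, this agrees with the definition in [7].

**Theorem 2.6** (Atypicality). *Let $p>1$. The sequence $(W^{(n)}_\iota)$ satisfies an LDP with the convex, symmetric, good rate function $\mathbb I^{\sf cr}$. For $0<|w|<1$, the difference $\mathbb I^{\sf qu}_{\mu_2}(w)-\mathbb I^{\sf cr}(w)$ is positive if $p>2$, zero if $p=2$, and negative if $p<2$. Both functions vanish at $0$.*

## 3. An equivalent formulation

### 3.1. Inserting a radius

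Let $A_n,B_n>0$ be independent of each other and of all other variables, with densities proportional to $\alpha^{p-1}e^{-nc_p(\alpha)}$ and $\beta^{-1}e^{-nc_2(\beta)}$ respectively.

**Lemma 3.1.** *For every $\theta\in\mathbb S$,*
$$A_nW_\theta^{(n)}\overset{d}{=}\frac1n\sum_{i=1}^n\sqrt n\,\theta_i^{(n)}Y_i,\qquad A_nB_nW^{(n)}\overset d=\frac1n\sum_{i=1}^nY_iZ_i .$$

*Proof.* The density of $A_nX^{(n)}$ at $y$ is proportional to
$$\int_0^\infty \alpha^{n+p-1}e^{-n\alpha^p/p}\,\alpha^{-n}\mathbf 1\{\|y\|_p^p\le n\alpha^p\}\,d\alpha=\tfrac1n e^{-\|y\|_p^p/p}.$$
So $A_nX^{(n)}\overset d=Y^{(n)}$. Polar coordinates give $B_n\sqrt n\,\Theta^{(n)}\overset d=Z^{(n)}$. ∎

We will also use the weighted arithmetic–geometric mean inequality
$$\frac{(\alpha\beta)^r}{r}\le\frac{\alpha^p}p+\frac{\beta^2}2,\tag{3.1}$$
which is an equality when $\alpha^p=\beta^2$. It gives $\min\{c_p(\alpha)+c_2(\beta):\alpha\beta=\gamma\}=c_r(\gamma)$, and hence
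$$\sup_{\alpha,\beta>0}\{x\alpha\beta-c_p(\alpha)-c_2(\beta)\}=K_r(x).\tag{3.2}$$

**Lemma 3.2.** *Let $x\ge0$ and $\varepsilon>0$.*

1. *If $p>1$, then $\mathbb Ee^{nxA_n}$ is finite and $\frac1n\log\mathbb Ee^{nxA_n}\to K_p(x)$.*
2. *If $p>2$, then $\mathbb Ee^{nxA_nB_n}$ is finite and $\frac1n\log\mathbb Ee^{nxA_nB_n}\to K_r(x)$.*
3. *For all $p\geq1$, both $\mathbb P(|A_n-1|>\varepsilon)$ and $\mathbb P(|B_n-1|>\varepsilon)$ decay exponentially in $n$.*

*Proof.* If $f$ is bounded and $m$-integrable, then $\|f\|_{L^n(m)}\to\|f\|_{L^\infty(m)}$.

For part 1, take $f=e^{x\alpha-c_p(\alpha)}$ and $m=\alpha^{p-1}d\alpha$. The case $x=0$ shows that the normalizing constant is $e^{o(n)}$.

For part 2, take $f=e^{x\alpha\beta-c_p(\alpha)-c_2(\beta)}$ and $m=\alpha^{p-1}\beta^{-1}d\alpha\,d\beta$, and use (3.2). This $f$ is bounded and integrable because $x\alpha\beta\le x^2\alpha^2+\beta^2/4$ and $p>2$.

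For part 3, take $f=e^{-c_p(\alpha)}\mathbf 1\{|\alpha-1|>\varepsilon\}$, whose supremum is less than $1$. The same works for $B_n$. ∎

### 3.2. Removing the radius

**Proposition 3.3.** *Let $\xi_n$ be symmetric real random variables. Let $R_n>0$ be independent of $\xi_n$ and have all exponential moments. Suppose that for every $s\ge0$,*
$$\tfrac1n\log\mathbb Ee^{nsR_n}\to K(s),\qquad \tfrac1n\log\mathbb Ee^{nsR_n\xi_n}\to\psi(s),$$
*where $K$ and $\psi$ are finite and differentiable on $[0,\infty)$, with $K'(0)>0=\psi'(0)$. Then $(\xi_n)$ satisfies an LDP with the convex, symmetric, good rate function*
$$I(w)=\sup_{s\ge0}\{K(s|w|)-\psi(s)\}.$$
*Moreover, if $0<v<w$ and $I(w)<\infty$, the supremum defining $I(v)$ is attained at some $s>0$.*

*Proof.* The function $K$ is convex, so $K'\ge K'(0)>0$. Also $K(0)=\psi(0)=0$, and $\psi\ge0$ by symmetry. Hence $I$ is convex, lower semicontinuous and nondecreasing in $|w|$, with $I(0)=0$ and $I(w)\to\infty$ as $|w|\to\infty$.

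For $v>0$, the function $s\mapsto K(sv)-\psi(s)$ has positive slope at $0$, so $I(v)>0$. If $v<w$ and $I(w)<\infty$, this function is at most $I(w)-s(w-v)K'(0)$, which tends to $-\infty$. It therefore has a maximum at some $s>0$, and at that point
$$\psi'(s)=vK'(sv).\tag{3.3}$$

Put $V_n=|\xi_n|$ and $G_n(x)=\mathbb E\cosh(nxR_n)$ for $x\ge0$. By symmetry and independence, $\mathbb EG_n(sV_n)=\mathbb Ee^{nsR_n\xi_n}$. Thus
$$G_n(x)=e^{nK(x)+o(n)},\qquad \mathbb EG_n(sV_n)=e^{n\psi(s)+o(n)}.$$

*Upper bound.* Since $G_n$ is increasing, $\mathbb P(V_n\ge w)\le\mathbb EG_n(sV_n)/G_n(sw)$. Optimizing over $s$ gives
$$\limsup_n\tfrac1n\log\mathbb P(V_n\ge w)\le-I(w).$$
For a closed set, apply this with $w$ equal to its distance from $0$. The bound also shows that $\xi_n\to0$ in probability, which is the lower bound at $0$.

*Lower bound.* By symmetry, it suffices to show that if $0<u<w$ and $I(w)<\infty$, then
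$$\liminf_n\tfrac1n\log\mathbb P(u\le V_n\le w)\ge-I(w).\tag{3.4}$$
Choose $v\in(u,w)$, and choose $s>0$ satisfying (3.3). Then $uK'(su)<\psi'(s)<wK'(sw)$. So there are $0<s_-<s<s_+$ with
$$\psi(s_-)+K(su)-K(s_-u)<\psi(s),\qquad \psi(s_+)+K(sw)-K(s_+w)<\psi(s).\tag{3.5}$$

The function $G_n$ is a power series with nonnegative coefficients, so $y\mapsto\log G_n(e^y)$ is convex. Hence $G_n(bx)/G_n(ax)$ is nondecreasing in $x$ whenever $0<a<b$. It follows that
$$\mathbb E[G_n(sV_n);V_n<u]\le\frac{G_n(su)}{G_n(s_-u)}\,\mathbb EG_n(s_-V_n),$$
$$\mathbb E[G_n(sV_n);V_n>w]\le\frac{G_n(sw)}{G_n(s_+w)}\,\mathbb EG_n(s_+V_n).$$
By (3.5), both terms are exponentially smaller than $\mathbb EG_n(sV_n)$. So for large $n$,
$$G_n(sw)\,\mathbb P(u\le V_n\le w)\ge\tfrac12\,\mathbb EG_n(sV_n).$$
The left side of (3.4) is therefore at least $\psi(s)-K(sw)\ge-I(w)$. ∎

At slower speeds the radius has no effect.

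**Lemma 3.4.** *Let $\xi_n$ be symmetric, let $R_n$ be $A_n$ or $A_nB_n$, and let $b_n\to\infty$ with $b_n=o(n)$. Suppose that for some $C,\gamma>0$ and all $w>0$,*
$$b_n^{-1}\log\mathbb P(|R_n\xi_n|\ge w)\to-Cw^\gamma .$$
*Then $(\xi_n)$ satisfies an LDP with speed $b_n$ and good rate function $C|w|^\gamma$.*

*Proof.* Up to the error $\mathbb P(|R_n-1|>\varepsilon)$, the probability $\mathbb P(|\xi_n|\ge w)$ lies between the two probabilities $\mathbb P(|R_n\xi_n|\ge(1\pm\varepsilon)w)$. By Lemma 3.2 the error is negligible at speed $b_n$. Letting $\varepsilon\to0$ shows that $|\xi_n|$ has the same tail exponents as $|R_n\xi_n|$.

This gives the upper bound and the lower bound at $0$, as before. For $0<u<w$, subtracting tails shows that $\mathbb P(u\le|\xi_n|<w)$ has exponent $-Cu^\gamma\geq -Cw^\gamma$. With symmetry, this gives the remaining lower bounds. ∎

### 3.3. Identifying the rate functions

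**Lemma 3.5.** *For $p>1$ and $m_q(\nu)<\infty$,*
$$\mathbb I^{\sf qu}_\nu(w)=\Psi_\nu^*(w,1)=\sup_{s\ge0}\{K_p(s|w|)-\psi_\nu(s)\}.$$
*For $p\ge2$,*
$$\mathbb I^{\sf an}(w)=\Phi^*(1,w,1)=\sup_{s\ge0,\ \phi(s)<\infty}\{K_r(s|w|)-\phi(s)\}.$$

*Proof.* Both $\Lambda$ and $\Phi$ are infinite when $t_2\ge1/p$, and $\Phi$ is also infinite when $t_0\ge1/2$. On the remaining region, rescale $y$ by $\lambda>0$ and $z$ by $\kappa>0$ in the defining integrals. This gives
$$\Lambda\Big(\lambda s,\tfrac{1-\lambda^p}p\Big)=h(s)-\log\lambda,\qquad \Phi\Big(\tfrac{1-\kappa^2}2,\kappa\lambda s,\tfrac{1-\lambda^p}p\Big)=\phi(s)-\log(\kappa\lambda).\tag{3.6}$$
The infima defining the two rate functions run over the points $(w\rho,\rho^p)$ and $(\eta^2,w\eta\rho,\rho^p)$, with $\rho,\eta>0$. Insert (3.6) into the Legendre transforms and substitute $\alpha=\lambda\rho$ and $\beta=\kappa\eta$:
$$\Psi_\nu^*(w\rho,\rho^p)=c_p(\rho)+\sup_{s,\alpha}\{s\alpha w-c_p(\alpha)-\psi_\nu(s)\},$$
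$$\Phi^*(\eta^2,w\eta\rho,\rho^p)=c_2(\eta)+c_p(\rho)+\sup_{s,\alpha,\beta}\{s\alpha\beta w-c_p(\alpha)-c_2(\beta)-\phi(s)\}.$$
Both expressions are smallest at $\rho=\eta=1$. The stated formulas follow from (3.2) and the evenness of $\psi_\nu$ and $\phi$. ∎

## 4. The annealed LDP

### 4.1. Annealed proof for $p\ge2$

*Proof of Theorem 2.1.* Let $p>2$, so that $r>1$. Lemma 3.1 gives $\mathbb Ee^{nsA_nB_nW^{(n)}}=e^{n\phi(s)}$. By Lemma 3.2, Proposition 3.3 applies with $R_n=A_nB_n$, $K=K_r$ and $\psi=\phi$. By Lemma 3.5, its rate function is $\mathbb I^{\sf an}$.

Let $p=2$. For every direction, fixed or random, $A_n$ times the projection is $N(0,1/n)$. Proposition 3.3 applies with $R_n=A_n$ and $\psi(s)=s^2/2$. Its rate function is
$$\sup_{\alpha>0}\{\alpha^2w^2/2-c_2(\alpha)\}=-\tfrac12\log(1-w^2)\qquad(|w|<1),$$
and $+\infty$ for $|w|\ge1$. On the other hand, $r=1$ and $K_1(x)=-\log(1-x)$ for $x<1$. For $|w|<1$, Lemma 3.5 gives
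$$\mathbb I^{\sf an}(w)=\sup_{0\le s<1}\log\frac{\sqrt{1-s^2}}{1-s|w|}=-\tfrac12\log(1-w^2),$$
with the supremum attained at $s=|w|$. By monotonicity, $\mathbb I^{\sf an}(w)=\infty$ for $|w|\ge1$. ∎

### 4.2. Annealed proof for $p<2$

*Proof of Theorem 2.2.* Here $p/2<r<1$. Conditioning on $Y^{(n)}$ shows that $\sum_{i\le n}Y_iZ_i$ has the same law as $T_n=Z\|Y^{(n)}\|_2$. By Lemmas 3.1 and 3.4, it suffices to show that for $w>0$,
$$n^{-r}\log\mathbb P(|T_n|\ge nw)\to-w^r/r .$$

For the lower bound, put $x=nw$. Since $r/2+r/p=1$ and $\log\mathbb P(|Y|\ge y)\sim-y^p/p$ as $y\to\infty$,
$$\mathbb P(|T_n|\ge x)\ge\mathbb P(|Z|\ge x^{r/2})\,\mathbb P(|Y_1|\ge x^{r/p})=e^{-(1+o(1))x^r/r}.$$

For the upper bound, let $M=(\log n)^2$. By (3.1) and the subadditivity of $x\mapsto x^{p/2}$,
$$\frac{|T_n|^r}r\le\frac{Z^2}2+\frac{(nM^2)^{p/2}}p+\sum_{i=1}^n\frac{|Y_i|^p}p\mathbf 1\{|Y_i|>M\}.$$
The middle term is $o(n^r)$. For fixed $\lambda\in(0,1)$, we have $\mathbb Ee^{\lambda Z^2/2}<\infty$ and $\mathbb E[e^{\lambda|Y|^p/p};|Y|>M]=o(1/n)$. Independence now gives $\mathbb Ee^{\lambda|T_n|^r/r}\le e^{o(n^r)}$. Apply Markov's inequality and let $\lambda\uparrow1$. ∎

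## 5. The quenched LDP

### 5.1. Quenched proof for $p>1$

For $\theta\in\mathbb S$, put $\psi_{n,\theta}(s)=\frac1n\sum_{i=1}^nh(s\sqrt n\,\theta_i^{(n)})$.

**Proposition 5.1.** *Let $p>1$ and $m_q(\nu)<\infty$. If $\psi_{n,\theta}(s)\to\psi_\nu(s)$ for every $s\ge0$, then $(W^{(n)}_\theta)$ satisfies an LDP with the convex, symmetric, good rate function $\mathbb I^{\sf qu}_\nu$.*

*Proof.* By convexity, the difference quotients of $s\mapsto h(su)$ with step at most $1$ are bounded in absolute value by $h((|s|+1)u)$. This is $\nu$-integrable by (1.1). So $\psi_\nu$ is differentiable, and $\psi_\nu'(0)=0$ because $\psi_\nu$ is even.

Lemma 3.1 gives $\mathbb Ee^{nsA_nW^{(n)}_\theta}=e^{n\psi_{n,\theta}(s)}$. Apply Proposition 3.3 with $R_n=A_n$, $K=K_p$ and $\psi=\psi_\nu$, and then Lemma 3.5. ∎

*Proof of Theorem 2.3.* Fix $s\ge0$ and $\varepsilon>0$. Let $F_n(s)=\frac1n\sum_{i\le n}h(sZ_i)$ and $B=\|Z^{(n)}\|_2/\sqrt n$, so that $B\overset d=B_n$. Under $\sigma$, the variable $\psi_{n,\theta}(s)$ has the law of $F_n(s/B)$.

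The function $F_n$ is nondecreasing on $[0,\infty)$. So on the event $\{|B-1|\le\delta\}$, the value $F_n(s/B)$ lies between the two values $F_n(s/(1\pm\delta))$. Choose $\delta\in(0,1)$ so that their means are within $\varepsilon/2$ of $\psi_{\mu_2}(s)$. Each of the two is an average of i.i.d. variables with finite fourth moment, by (1.1). The fourth-moment Markov inequality and Lemma 3.2 give
$$\sigma\big(|\psi_{n,\theta}(s)-\psi_{\mu_2}(s)|>\varepsilon\big)=O(n^{-2}).$$
By the Borel–Cantelli lemma, for $\sigma$-a.e. $\theta$ we have $\psi_{n,\theta}(s)\to\psi_{\mu_2}(s)$ at every rational $s\ge0$. Monotonicity in $s$ and continuity of the limit extend this to all $s\geq0$. Now apply Proposition 5.1. ∎

### 5.2. Quenched proof for $p=1$

*Proof of Theorem 2.4.* Let $a_i=\sqrt n\,\theta_i^{(n)}$ and $T_n=\sum_ia_iY_i$. Put $d_n=\max_i|a_i|$, so that $d_n\sim c\sqrt{\log n}$. Fix $w>0$.

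With probability $\frac12e^{-nw/d_n}$, the term with the largest coefficient is at least $nw$. Independently, the sum of the other terms is nonnegative with probability at least $\frac12$. This gives the lower bound below.

For the upper bound, use $\mathbb Ee^{tY}=(1-t^2)^{-1}\le e^{t^2/(1-\lambda^2)}$ for $|t|\le\lambda<1$. Apply Chernoff's bound with parameter $\lambda/d_n$, and recall that $\sum_i a_i^2=n$. Altogether,
$$\tfrac14e^{-nw/d_n}\le\mathbb P(T_n\ge nw)\le\exp\Big(-\frac{\lambda nw}{d_n}+\frac{\lambda^2 n}{(1-\lambda^2)d_n^2}\Big).$$
Let $n\to\infty$ and then $\lambda\uparrow1$. By symmetry, $\frac{\sqrt{\log n}}n\log\mathbb P(|T_n|\ge nw)\to-w/c$. Lemmas 3.1 and 3.4 complete the proof. ∎

## 6. The relationship between the annealed and quenched LDPs

Fix $p\ge2$ and $w\in\mathbb R$. By (3.6), the set $D=\{\Phi<\infty\}$ is open, so the log moment generating function $\Phi$ is smooth on $D$. Put
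$$L(t)=t_0+t_1w+t_2-\Phi(t),\qquad L_\nu(t_1,t_2)=t_1w+t_2-\Psi_\nu(t_1,t_2).$$
Lemma 3.5 says that $\mathbb I^{\sf an}(w)=\sup L$ and $\mathbb I^{\sf qu}_\nu(w)=\sup L_\nu$.

**Lemma 6.1.** *If $|w|\ge1$, then $\sup L=\infty$. If $|w|<1$, then $L$ attains its maximum in $D$.*

*Proof.* We have $e^{-L(t)}=\mathbb Ee^{\langle t,\zeta\rangle}$, where $\zeta=(Z^2-1,\ ZY-w,\ |Y|^p-1)$.

Suppose $w\ge1$; the case $w\le-1$ is symmetric. Almost surely,
$$ZY<\tfrac12Z^2+\tfrac12Y^2\le\tfrac12Z^2+\tfrac1p(|Y|^p-1)+\tfrac12 .$$
So $\langle v,\zeta\rangle<0$ a.s. for $v=(-\frac12,1,-\frac1p)$. Hence $L(\lambda v)\to\infty$ as $\lambda\to\infty$.

Suppose $|w|<1$, and let $v$ satisfy $\langle v,\zeta\rangle\le0$ a.s. By continuity, this inequality holds at every value $(z,y)$ of $(Z,Y)$. The points $(1,\pm1)$ force $v_1=0$. The lines $y=1$ and $z=1$ then force $v_0=v_2=0$. Thus $\mathbb P(\langle v,\zeta\rangle>0)>0$ for every $v\ne0$.

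By Fatou's lemma, $e^{-L}$ is lower semicontinuous. It also tends to infinity as $|t|\to\infty$: apply Fatou's lemma along a subsequence on which $t/|t|$ converges. So $e^{-L}$ attains its minimum, which is at most $1$. ∎

*Proof of Theorem 2.5.* For $t\in D$, let $\mathbb E_t$ denote expectation under the law of $(Z,Y)$ tilted by $e^{t_0Z^2+t_1ZY+t_2|Y|^p-\Phi(t)}$. Under this law, $Z$ has distribution
$$\nu_t(dz)=e^{t_0z^2+\Lambda(t_1z,t_2)-\Phi(t)}\mu_2(dz).\tag{6.1}$$
Let $m_2(\nu)\le1$. Since $q\le2$, the exponent in (6.1) is $\nu$-integrable, by (1.1) and (3.6). Therefore
$$H(\nu|\mu_2)=H(\nu|\nu_t)+t_0m_2(\nu)+\Psi_\nu(t_1,t_2)-\Phi(t),$$
where both sides may be $+\infty$. Rearranging gives the identity
$$L_\nu(t_1,t_2)+\mathbb H(\nu)=L(t)+H(\nu|\nu_t)+\big(\tfrac12-t_0\big)\big(1-m_2(\nu)\big).\tag{6.2}$$
The last term is nonnegative, so
$$\mathbb I^{\sf qu}_\nu(w)+\mathbb H(\nu)\ge L(t)+H(\nu|\nu_t)\ge L(t)\qquad(t\in D).\tag{6.3}$$
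By Lemma 6.1, this settles the case $|w|\ge1$.

Let $|w|<1$, and let $t$ maximize $L$. The condition $\nabla L(t)=0$ reads
$$\mathbb E_t(Z^2,\ ZY,\ |Y|^p)=(1,w,1).$$
In particular, $m_2(\nu_t)=1$. For any $(s_1,s_2)$, Jensen's inequality conditionally on $Z$ gives
$$\Lambda(s_1Z,s_2)-\Lambda(t_1Z,t_2)\ge\mathbb E_t\big[(s_1-t_1)ZY+(s_2-t_2)|Y|^p\,\big|\,Z\big].$$
Taking $\mathbb E_t$ yields $L_{\nu_t}(s_1,s_2)\le L_{\nu_t}(t_1,t_2)$. So $\mathbb I^{\sf qu}_{\nu_t}(w)=L_{\nu_t}(t_1,t_2)$, and (6.2) with $\nu=\nu_t$ becomes
$$\mathbb I^{\sf qu}_{\nu_t}(w)+\mathbb H(\nu_t)=L(t)=\mathbb I^{\sf an}(w).$$
Together with (6.3), this proves the formula and shows that $\nu_t$ is the only minimizer.

Finally, let $p>2$ and $0<|w|<1$. Then $t_1\ne0$, since otherwise $\mathbb E_t[ZY]=0$. If $\nu_t=\mu_2$, then (6.1) and (3.6) would force $h(s)=bs^2$ for some $b>0$. This contradicts (1.1), because $q<2$. ∎

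## 7. Atypical directions of projection

**Lemma 7.1.** *For $p>1$ and $s>0$, the difference $h(s)-\psi_{\mu_2}(s)$ has the sign of $p-2$.*

*Proof.* Integration by parts gives
$$s\int_0^\infty\cosh(sy)e^{-y^p/p}dy=\int_0^\infty y^{p-1}\sinh(sy)e^{-y^p/p}dy.$$
Hence $s/h'(s)=\int y^{p-2}\,\pi_s(dy)$, where $\pi_s$ is the probability measure on $(0,\infty)$ with density proportional to $y\sinh(sy)e^{-y^p/p}$.

For $t>s$, the density $d\pi_t/d\pi_s$ is proportional to $\sinh(ty)/\sinh(sy)$. This is strictly increasing in $y$, because $x\coth x$ is strictly increasing. So its covariance with $y^{p-2}$ under $\pi_s$ has the sign of $p-2$. That covariance equals $t/h'(t)-s/h'(s)$.

It follows that $x\mapsto h(\sqrt x)$ is strictly concave for $p>2$, linear for $p=2$, and strictly convex for $p<2$. Apply Jensen's inequality to $\psi_{\mu_2}(s)=\mathbb Eh(\sqrt{s^2Z^2})$. ∎

*Proof of Theorem 2.6.* Since $\psi_{n,\iota}=h=\psi_{\delta_1}$, Proposition 5.1 gives the LDP. For $p=2$, Lemmas 3.5 and 7.1 show that the two rate functions coincide.

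Let $0<w<1$. The cube $[w,1]^n$ lies in $\Omega_n$, and $W^{(n)}_\iota\ge w$ when $X^{(n)}$ lies in this cube. Also $\operatorname{vol}(\Omega_n)\le e^{n/p}(\int e^{-|y|^p/p}dy)^n$. Hence $\mathbb P(W^{(n)}_\iota\ge w)\ge C^{-n}$ for some $C=C(p,w)$. The large deviation upper bound shows that $\mathbb I^{\sf cr}$ is finite on $(-1,1)$.

For $p\ne2$, use Lemma 7.1 to label $h$ and $\psi_{\mu_2}$ as $g_1$ and $g_2$, with $g_1<g_2$ on $(0,\infty)$. Let $I_1\ge I_2$ be the corresponding rate functions. One of them is $\mathbb I^{\sf cr}$, so $I_2$ is finite on $(-1,1)$. By the last assertion of Proposition 3.3, for $0<w<1$ there is $s>0$ with
$$I_2(w)=K_p(sw)-g_2(s)<K_p(sw)-g_1(s)\le I_1(w).$$
Since $g_1=\psi_{\mu_2}$ when $p>2$ and $g_1=h$ when $p<2$, this is the claim. ∎
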